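\documentclass[onecolumn,nofootinbib,amsmath,amssymb,aps,prd]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}
\begin{document}

\title{Suppression of ghost radiation from gravitationally bound binaries in quadratic gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the gravitational waves emitted by bound point-mass binaries in linearized quadratic gravity, keeping all five polarizations of the massive spin-$2$ ghost. For a prescribed source the ghost can make the net radiated power negative, a problem that has been treated by discarding its longitudinal modes. We show that this is unnecessary when the orbit obeys the same field equations as the radiation. For all nontachyonic values of the couplings, a circular binary of total mass $M$ and separation larger than $8GM/3c^{2}$ emits no quadrupole ghost waves. For an orbit of eccentricity $e$ and pericenter $r_{p}$, we prove that the ghost power, summed over all multipoles, is at most a fraction $C\epsilon\exp[-C'\sqrt{(1-e)/\epsilon}\,]$ of the Einstein quadrupole power. Here $\epsilon=GM/c^{2}r_{p}$ is small, and $C$ and $C'$ depend on neither the couplings nor the orbit. The net power is therefore positive in the weak-field regime. We also obtain a constraint on the Weyl coupling $\alpha$ that is independent of the $R^{2}$ coupling. If the chirp of GW170817 follows the usual law to within $10\%$ between $30$ and $300$ Hz, and $M\leq3.5M_{\odot}$, then $\alpha<4.7\times10^{8}\,\mathrm{m}^{2}$.
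\end{abstract}

\maketitle

\section{Introduction}

Gravitational waves (GWs) from merging black holes and neutron stars \cite{GW150914,GW170817} allow us to follow how a binary loses energy, and so far the loss agrees with general relativity (GR). Since GR is not perturbatively renormalizable, it is natural to ask what its renormalizable extension predicts for the same process. That extension is quadratic gravity \cite{Stelle77,Stelle78},
\begin{equation}
S=\frac{1}{2\kappa}\int d^{4}x\sqrt{-g}\left[R+\frac{\gamma}{2}R^{2}-\frac{\alpha}{2}C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}\right]+S_{m},\label{action}
\end{equation}
where $\kappa=8\pi G/c^{4}$. We take $\alpha>0$ and $\gamma\geq0$, so that there are no tachyons. Besides the graviton, the theory contains a massive scalar and a massive spin-$2$ ghost, whose waves carry negative energy.

Alves, Reis and Medeiros \cite{ARM} computed the quadrupole emission from a circular Keplerian orbit. With the two transverse polarizations of the ghost they found a positive net power, and they obtained an upper bound on $\alpha$ of order $10^{13}\,\mathrm{m}^{2}$. They left noncircular orbits as an open problem. It was later shown that the longitudinal polarizations can make the power negative \cite{ACMMP}. The remedy proposed there, and adopted in Ref.~\cite{AMR}, is to project these polarizations out, which changes the theory.

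Lambiase, Mukohyama, Poddar and Rescigno \cite{LMPR} kept all polarizations and allowed for eccentricity. They found that the leading fluxes cancel when the masses of the new modes go to zero at fixed orbital frequency. Taking the two masses equal and including the Yukawa correction to the chirp, they obtained $m>4.6\times10^{-12}$ eV from GW170817. For independent masses there is a degeneracy, because the scalar and the ghost act with opposite signs \cite{ZhuLi}.

The situation is simpler when the ghost is heavy. Kim, Kobakhidze and Picker \cite{KKP} observed that a circular inspiral emits no massive waves if the ranges of the new forces are assumed shorter than the orbit. A nonperturbative suppression of deviations from GR has also been found for a particle falling into a black hole \cite{AGP}.

In this work we show that no assumption on the masses is needed. A light ghost has a low emission threshold, but it also weakens the force that holds the binary together, and the second effect always keeps the orbital frequency below the threshold. Our main result, Eqs.~(\ref{main1}) and (\ref{main2}), turns this observation into a bound on the ghost power that is uniform in $\alpha$, $\gamma$, the mass ratio and the eccentricity. It includes all polarizations and all multipoles. As in Refs.~\cite{ARM,ACMMP,AMR,LMPR}, we use the linearized field equations and nonrelativistic motion.

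The paper is organized as follows. Section~\ref{sec:weak} gives the weak-field equations and the force law, and Sec.~\ref{sec:power} gives the power radiated by a conserved source. Circular orbits are treated in Sec.~\ref{sec:circ} and general bound orbits in Sec.~\ref{sec:ecc}. In Sec.~\ref{sec:insp} we study the inspiral and constrain $\alpha$. Section~\ref{sec:final} contains our final comments, and the orbital estimates are proved in the Appendix.

\section{Quadratic gravity in the weak-field regime}\label{sec:weak}

We write $g_{\mu\nu}=\eta_{\mu\nu}+h_{\mu\nu}$ with signature $(-,+,+,+)$. For a conserved source, the linearized equations are solved in a suitable gauge by \cite{Teyssandier,AMR}
\begin{equation}
h_{\mu\nu}=\tilde h_{\mu\nu}-\tfrac12\eta_{\mu\nu}\tilde h+\Psi_{\mu\nu}-\tfrac13\eta_{\mu\nu}\Psi+\eta_{\mu\nu}\Phi,\label{decomp}
\end{equation}
where
\begin{equation}
\square\tilde h_{\mu\nu}=-2\kappa T_{\mu\nu},\qquad
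(\square-m_{\Psi}^{2})\Psi_{\mu\nu}=2\kappa T_{\mu\nu},\qquad
(\square-m_{\Phi}^{2})\Phi=-\frac{\kappa}{3}T.\label{waves}
\end{equation}
Here $m_{\Psi}^{2}=1/\alpha$ and $m_{\Phi}^{2}=1/3\gamma$.\footnote{Reference \cite{ARM} has $m_{\Psi}^{2}=2/\alpha$. The factor was corrected in Ref.~\cite{ACMMP}.}

Consider two point masses $m_{1}$ and $m_{2}$ with total mass $M$, reduced mass $\mu$ and relative position $\mathbf r$. The static solution of Eq.~(\ref{waves}) is Stelle's potential \cite{Stelle78},
\begin{equation}
U(r)=\frac{GM}{r}\left(1-\frac43e^{-x}+\frac13e^{-y}\right),\qquad x=m_{\Psi}r,\quad y=m_{\Phi}r.\label{U}
\end{equation}
The equation of motion is therefore
\begin{equation}
\ddot{\mathbf r}=-A(r)\,\mathbf r,\qquad A=\frac{GM}{r^{3}}F,\qquad F=\frac{4g(x)-g(y)}{3},\qquad g(x)=1-(1+x)e^{-x}.\label{eom}
\end{equation}
Since $g'=xe^{-x}$, the function $g$ increases from $0$ to $1$ and satisfies $g(x)<x^{2}/2$. Its logarithmic slope
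\[
q(x)=\frac{xg'(x)}{g(x)}=\frac{x^{2}}{e^{x}-1-x}
\]
decreases from $2$ to $0$.

The force can be repulsive at short distances. Wherever it is not, we have
\begin{equation}
F\geq0\quad\Longrightarrow\quad F+rF'>0.\label{stable}
\end{equation}
To see this, write $3(F+rF')=4g(x)[1+q(x)]-g(y)[1+q(y)]$. If $y>x$, this is positive because $4g(x)\geq g(y)$ and $q(x)>q(y)$. If $y\leq x$, it is positive because $g(y)[1+q(y)]\leq3g(x)$. The argument covers the whole range $0<x\leq\infty$, $0\leq y\leq\infty$. In particular, all circular orbits are stable.

\section{The power radiated by a conserved source}\label{sec:power}

Let $T^{\mu\nu}(t,\mathbf X)=\sum_{\omega}T^{\mu\nu}_{\omega}(\mathbf X)e^{-i\omega t}$. The mean power lost by the source is the work it does against its retarded field,
\[
P=\frac12\left\langle\int T^{\mu\nu}\partial_{t}h_{\mu\nu}\,d^{3}X\right\rangle .
\]
For a field of mass $m$ and $\omega>0$, the retarded kernel is $e^{iks}/4\pi s$, with $s=|\mathbf X-\mathbf X'|$ and $k^{2}=\omega^{2}/c^{2}-m^{2}$. Only its imaginary part contributes to $P$. This part vanishes in the damping regime $\omega<mc$.

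In the oscillatory regime $\omega>mc$ we use $\sin(ks)/s=(k/4\pi)\int d\Omega\,e^{ik\mathbf n\cdot(\mathbf X-\mathbf X')}$. Equations (\ref{decomp}) and (\ref{waves}) then give $P=P_{h}+P_{\Psi}+P_{\Phi}$, with
\begin{align}
P_{h}&=\frac{G}{\pi c^{5}}\sum_{\omega>0}\omega^{2}\int d\Omega\left[\hat T^{*}_{\mu\nu}\hat T^{\mu\nu}-\tfrac12|\hat T|^{2}\right],\label{Ph}\\
P_{\Psi}&=-\frac{G}{\pi c^{5}}\sum_{\omega>m_{\Psi}c}\omega^{2}u_{\Psi}\int d\Omega\left[\hat T^{*}_{\mu\nu}\hat T^{\mu\nu}-\tfrac13|\hat T|^{2}\right],\label{PPsi}\\
P_{\Phi}&=\frac{G}{6\pi c^{5}}\sum_{\omega>m_{\Phi}c}\omega^{2}u_{\Phi}\int d\Omega\,|\hat T|^{2}.\label{PPhi}
\end{align}
In each line $u=ck/\omega$ and $\hat T^{\mu\nu}=\int T_{\omega}^{\mu\nu}e^{-ik\mathbf n\cdot\mathbf X}d^{3}X$ are evaluated with the wave number of that field. We set $u=0$ below threshold. These are the standard massless and massive emission formulas \cite{Weinberg,PMJ,LMPR}.

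Conservation gives $\hat T^{0\nu}=u\,n_{i}\hat T^{i\nu}$. In terms of the matrix $\Pi_{ij}=\delta_{ij}-u^{2}n_{i}n_{j}$, whose eigenvalues lie in $[0,1]$, we get
\[
\hat T^{*}_{\mu\nu}\hat T^{\mu\nu}=\Pi_{ik}\Pi_{jl}\hat T^{ij*}\hat T^{kl},\qquad \hat T=\Pi_{ij}\hat T^{ij}.
\]
The bracket in Eq.~(\ref{Ph}) is thus the squared norm of the transverse-traceless part of $\hat T^{ij}$. The bracket in Eq.~(\ref{PPsi}) is the squared norm of the traceless part of the $3\times3$ matrix $\Pi^{1/2}(\hat T^{ij})\Pi^{1/2}$. Both lie between $0$ and $|\hat T^{ij}|^{2}\equiv\hat T^{ij*}\hat T^{ij}$. Hence $P_{h}\geq0$, $P_{\Phi}\geq0$, and
\begin{equation}
0\leq-P_{\Psi}\leq\frac{G}{\pi c^{5}}\int d\Omega\sum_{\omega>m_{\Psi}c}\omega^{2}|\hat T^{ij}|^{2}.\label{ghostbound}
\end{equation}

\section{Binary system in circular orbit}\label{sec:circ}

For an orbit of radius $R$ and angular frequency $\omega_{s}$, the quadrupole source is traceless and oscillates at $\omega=2\omega_{s}$. The angular averages of $|n_{j}\hat T^{ij}|^{2}$ and $|n_{i}n_{j}\hat T^{ij}|^{2}$ are $\frac13|\hat T^{ij}|^{2}$ and $\frac{2}{15}|\hat T^{ij}|^{2}$. Therefore,
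\begin{equation}
P=\frac{32G}{5c^{5}}\mu^{2}R^{4}\omega_{s}^{6}\left[1-f(u_{\Psi})+\frac{u_{\Phi}^{5}}{18}\right],\qquad f(u)=\frac{u\,(45-30u^{2}+4u^{4})}{18},\label{Pcirc}
\end{equation}
in agreement with Ref.~\cite{LMPR}. If $\omega_{s}$ is treated as a free parameter, the bracket can be negative. For example, $f(3/4)>1.22$, which no scalar contribution can compensate.

However, $\omega_{s}$ is fixed by Eq.~(\ref{eom}). Since $F\leq\frac43g(x)<\frac23x^{2}$, we obtain
\begin{equation}
\frac{\omega_{s}^{2}}{m_{\Psi}^{2}c^{2}}<\frac23\,\frac{GM}{c^{2}R}\qquad\text{for all }\alpha\text{ and }\gamma.\label{circbound}
\end{equation}
The constant $2/3$ is approached when $m_{\Phi}\ll m_{\Psi}\ll1/R$. It follows that the harmonic $n\omega_{s}$ can excite the ghost only if
\begin{equation}
R<\frac{2n^{2}}{3}\frac{GM}{c^{2}}.\label{harm}
\end{equation}
For the quadrupole this requires $R<8GM/3c^{2}$, far outside the weak-field regime. Thus $u_{\Psi}=0$ in Eq.~(\ref{Pcirc}) whenever that equation applies to a freely orbiting binary. The cancellation of fluxes at $m_{\Psi},m_{\Phi}\to0$ does not take place either, because $\omega_{s}$ goes to zero together with $m_{\Psi}$.

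This conclusion is not an artifact of point masses, as we can see by adapting Poincar\'e's argument for rotating fluids \cite{Poincare}. Take a fluid configuration in rigid rotation, such as a corotating binary, whose pressure is nonnegative and vanishes on its surface. Its potential is $U=U_{N}-\frac43U_{\Psi}+\frac13U_{\Phi}$, where $U_{N}$ is the Newtonian potential and the Yukawa potentials obey $0\leq U_{\Psi},U_{\Phi}\leq U_{N}$. The density cancels in the Laplacian:
\[
-\nabla^{2}U=\tfrac43m_{\Psi}^{2}U_{\Psi}-\tfrac13m_{\Phi}^{2}U_{\Phi}\leq\tfrac43m_{\Psi}^{2}\max U_{N}.
\]
The inequality persists at $\gamma=0$. Hydrostatic equilibrium requires the outward derivative of $U+\omega_{s}^{2}\varpi^{2}/2$ to be nonpositive on the surface, where $\varpi$ is the distance to the axis. Gauss's theorem then gives $\omega_{s}^{2}\leq\frac23m_{\Psi}^{2}\max U_{N}$, which has the same form as Eq.~(\ref{circbound}).

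\section{Binary system in a general bound orbit}\label{sec:ecc}

An eccentric orbit contains arbitrarily high frequencies already at quadrupole order, so a threshold argument is not enough. Moreover, the wavelength of the emitted ghost can be shorter than the orbit. We therefore keep all multipoles.

\subsection{The source and the bound}

Consider any solution of Eq.~(\ref{eom}) with pericenter $r_{p}>0$ and apocenter $r_{a}<\infty$, and define
\[
\epsilon=\frac{GM}{c^{2}r_{p}},\qquad e=\frac{r_{a}-r_{p}}{r_{a}+r_{p}},\qquad \mathbf v=\dot{\mathbf r},\qquad L=r^{2}\dot\varphi\geq0.
\]
The bodies are at $\lambda_{1}\mathbf r$ and $\lambda_{2}\mathbf r$, with $\lambda_{1}=m_{2}/M$ and $\lambda_{2}=-m_{1}/M$.

A conserved source must include the stress that binds them. We use the Irving--Kirkwood form \cite{IK}. With $\delta_{\lambda}=\delta^{(3)}(\mathbf X-\lambda\mathbf r)$,
\begin{equation}
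T^{00}=\sum_{a}m_{a}c^{2}\delta_{\lambda_{a}},\quad
T^{0i}=\sum_{a}m_{a}c\lambda_{a}v^{i}\delta_{\lambda_{a}},\quad
T^{ij}=\sum_{a}m_{a}\lambda_{a}^{2}v^{i}v^{j}\delta_{\lambda_{a}}-\mu Ar^{i}r^{j}\int_{\lambda_{2}}^{\lambda_{1}}\delta_{\lambda}\,d\lambda.\label{source}
\end{equation}
This tensor is exactly conserved, by Eq.~(\ref{eom}) and the identity $r^{j}\partial_{j}\delta_{\lambda}=-\partial_{\lambda}\delta_{\lambda}$. Its stress moments are
\begin{equation}
S_{l}^{ij}(t)\equiv\int T^{ij}(\mathbf n\cdot\mathbf X)^{l}d^{3}X=\mu\,(\lambda_{1}^{l+1}-\lambda_{2}^{l+1})\,(\mathbf n\cdot\mathbf r)^{l}\left[v^{i}v^{j}-\frac{Ar^{i}r^{j}}{l+1}\right],\label{Sl}
\end{equation}
and the multipolar expansion reads
\begin{equation}
\hat T^{ij}=\sum_{l\geq0}\frac{(-ik)^{l}}{l!}S^{ij}_{l,\omega}.\label{multi}
\end{equation}

The first term is $S_{0}^{ij}=\ddot Q^{ij}/2$, with $Q^{ij}=\mu r^{i}r^{j}$. It gives the quadrupole approximation and does not depend on how the binding stress is distributed. Defining $H=4A+rA'=GM(F+rF')/r^{3}$, we find from Eq.~(\ref{eom})
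\[
\dddot Q=-4A\dot Q-2\dot AQ=-2\mu\left[Hr\dot r\,\mathbf e_{r}\mathbf e_{r}+2AL(\mathbf e_{r}\mathbf e_{\varphi}+\mathbf e_{\varphi}\mathbf e_{r})\right].
\]
Einstein's quadrupole formula, evaluated on this orbit, is then
\begin{equation}
P_{Q}=\frac{8G\mu^{2}}{15c^{5}}\,D,\qquad D=\left\langle H^{2}r^{2}\dot r^{2}+12A^{2}L^{2}\right\rangle.\label{PQ}
\end{equation}
For $F=1$ this is the result of Peters and Mathews \cite{PM}. Every bound orbit crosses a radius where $\ddot r=0$. There $F\geq0$, so $H>0$ by Eq.~(\ref{stable}). Hence $P_{Q}>0$ unless the bodies are at rest.

\medskip
\textbf{Main result.} There are positive numbers $\epsilon_{0}$, $C$ and $C'$, with $C\epsilon_{0}<1$, that do not depend on $\alpha$, $\gamma$, the masses or the orbit, such that for $\epsilon\leq\epsilon_{0}$ the source (\ref{source}) satisfies
\begin{align}
|P_{\Psi}|&\leq C\,\epsilon\,\exp\left[-C'\sqrt{\frac{1-e}{\epsilon}}\right]P_{Q},\label{main1}\\
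P&\geq(1-C\epsilon)\,P_{Q}.\label{main2}
\end{align}
The same inequalities hold if the series (\ref{multi}) is truncated at any order.
\medskip

Thus every moving, weak-field bound binary loses energy. At fixed eccentricity, the relative ghost power is smaller than any power of $\epsilon$, even if the couplings are adjusted as $\epsilon\to0$.

\subsection{Derivation}

In the rest of this section and in the Appendix, lengths are measured in units of $m_{\Psi}^{-1}$ and times in units of $(GMm_{\Psi}^{3})^{-1/2}$. Then $GM=m_{\Psi}=1$, and the force depends only on $b=m_{\Phi}/m_{\Psi}\in(0,\infty]$. The ghost threshold is at
\begin{equation}
\omega=c=(\epsilon r_{p})^{-1/2}.\label{cunit}
\end{equation}
We write $X\lesssim Y$ if $X$ is at most an absolute constant times $Y$, and $X\asymp Y$ if also $Y\lesssim X$.

In the Appendix we construct a local rate $\nu(t)$ and a local amplitude $B(t)$ such that
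\begin{equation}
\nu^{2}\lesssim\frac{r_{a}}{r_{p}^{2}},\qquad\langle B^{2}\rangle\lesssim D,\qquad\langle\nu^{2}B^{2}\rangle\lesssim\frac{D}{r_{p}}.\label{E1}
\end{equation}
We also show that the moments are holomorphic on a strip $|\mathrm{Im}\,t|\leq\tau$, with $\tau\asymp1/\max\nu$. For real $t$, $|s|\leq\tau$ and $j=0,1$, they obey
\begin{equation}
\frac{1}{l!\,c^{l}}\left|\partial_{t}^{\,l+1+j}S_{l}(t+is)\right|\lesssim\mu\,(C_{0}\sqrt{\epsilon})^{l}\,\nu(t)^{j}B(t),\label{E2}
\end{equation}
where $C_{0}$ is an absolute constant. We take $\epsilon_{0}\leq1/4C_{0}^{2}$.

As in the theory of adiabatic invariants \cite{LL}, analyticity makes high frequencies exponentially small. Each component of $S_{l}$ is a finite sum of periodic functions multiplied by precession phases, so Parseval's identity applies on the line $\mathrm{Im}\,t=\tau$. It gives
\[
\sum_{\omega>c}\omega^{2l+2}|S_{l,\omega}|^{2}\leq\frac{e^{-2c\tau}}{c^{2}}\sum_{\omega}\omega^{2l+4}e^{2\omega\tau}|S_{l,\omega}|^{2}=\frac{e^{-2c\tau}}{c^{2}}\left\langle|\partial_{t}^{\,l+2}S_{l}(t+i\tau)|^{2}\right\rangle.
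\]
We now apply the triangle inequality to Eq.~(\ref{multi}), using $k\leq\omega/c$ and Eqs.~(\ref{cunit})--(\ref{E2}) with $j=1$:
\begin{equation}
\Big(\sum_{\omega>c}\omega^{2}|\hat T^{ij}|^{2}\Big)^{1/2}\lesssim\mu\,\frac{e^{-c\tau}}{c}\langle\nu^{2}B^{2}\rangle^{1/2}\sum_{l\geq0}(C_{0}\sqrt\epsilon)^{l}\lesssim\mu\,e^{-c\tau}\sqrt{\epsilon D}.\label{sum}
\end{equation}
Furthermore, $(c\tau)^{2}\gtrsim r_{p}/\epsilon r_{a}\geq(1-e)/2\epsilon$. Substitution in Eq.~(\ref{ghostbound}) proves Eq.~(\ref{main1}).

For the massless field, $\sqrt{P_{h}}$ is a Hilbert seminorm of $\hat T^{ij}$. By Eq.~(\ref{E2}) with $j=0$, the $l$th term of Eq.~(\ref{multi}) has seminorm $\lesssim(C_{0}\sqrt\epsilon)^{l}\sqrt{P_{Q}}$. The term $l=0$ alone gives $P_{Q}$. It is orthogonal to the term $l=1$, which is odd in $\mathbf n$. Therefore $|P_{h}-P_{Q}|\lesssim\epsilon P_{Q}$. Together with Eq.~(\ref{main1}) and $P_{\Phi}\geq0$, this proves Eq.~(\ref{main2}). We finally decrease $\epsilon_{0}$ so that $C\epsilon_{0}<1$.

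\subsection{Nearly radial orbits}

The prefactor $\epsilon$ in Eq.~(\ref{main1}) cannot be replaced by a higher power. Take $b=1$, $r_{a}=1$ and $r_{p}\to0$. The pericenter speed $v_{p}$, the radial period and $D$ have finite positive limits. Choose $M$ so that $c=v_{p}/r_{p}$, which gives $\epsilon\asymp1/c\to0$.

Near the origin $rH\to3/2$ and the motion becomes rectilinear. As a function of $s=ct$, measured from pericenter, $Hr\dot r$ stays bounded and converges to a nonzero multiple of $s/\sqrt{1+s^{2}}$. This limit is not an entire function, so its spectrum is not contained in $[-2,2]$. It therefore has a nonzero integral against some Schwartz function whose spectrum lies outside that interval. By the Cauchy--Schwarz inequality, the part of $Hr\dot r$ with $|\omega|>2c$ has a squared integral $\gtrsim1$ over one period in $s$. Its mean square is thus $\gtrsim1/c\asymp\epsilon$.

The component of the traceless part of $\dddot Q$ normal to the orbit is $\frac23\mu Hr\dot r$. The trace and the traceless part contribute separately to $|P_{\Psi}|$, and the latter has weight $f(u_{\Psi})>1$ for $\omega>2c$. The quadrupole term therefore gives $|P_{\Psi}|\gtrsim\epsilon P_{Q}$. By Eq.~(\ref{sum}), the terms with $l\geq1$ change $\sqrt{|P_{\Psi}|}$ only by $O(\epsilon\sqrt{P_{Q}})$. Hence $|P_{\Psi}|\asymp\epsilon P_{Q}$ along this family.

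\section{Inspiral phase}\label{sec:insp}

We return to physical units and to quasicircular orbits in the quadrupole approximation. The angular momentum $J=\mu R^{2}\omega_{s}$ obeys the balance equation $\dot J=-P/\omega_{s}$, where $P$ is given by Eq.~(\ref{Pcirc}) with $u_{\Psi}=0$. Define
\begin{equation}
p=\frac{RF'}{F}=\frac{4x^{2}e^{-x}-y^{2}e^{-y}}{4g(x)-g(y)}=q(x)+\frac{g(y)\,[q(x)-q(y)]}{4g(x)-g(y)}.\label{p}
\end{equation}
From $\omega_{s}^{2}=GMF/R^{3}$ we have $d\ln\omega_{s}/d\ln R=(p-3)/2$ and $d\ln J/d\ln R=(1+p)/2$. The latter is positive by Eq.~(\ref{stable}), so the orbit always shrinks. With the chirp mass $M_{c}=\mu^{3/5}M^{2/5}$, the balance equation becomes
\begin{equation}
\dot\omega_{s}=\frac{96}{5}\left(\frac{GM_{c}}{c^{3}}\right)^{5/3}\omega_{s}^{11/3}\,K,\qquad K=F^{2/3}\,\frac{1-p/3}{1+p}\left(1+\frac{u_{\Phi}^{5}}{18}\right).\label{chirp}
\end{equation}
To first order in the Yukawa terms, this reduces to the expression of Ref.~\cite{LMPR} below the ghost threshold.

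The scalar can compensate the effect of the ghost on $K$ only up to a point. The factor $(1-p/3)/(1+p)$ decreases with $p$, and the last factor of $K$ is at most $19/18$. An upper bound on $K$ therefore follows from an upper bound on $F$ and a lower bound on $p$:
\begin{itemize}
\item For $x\leq2$, the last form of Eq.~(\ref{p}) gives $p\geq[4q(x)-2]/3\geq[4q(2)-2]/3$. Indeed, its second term is nonnegative for $y\geq x$ and at least $[q(x)-2]/3$ for $y<x$. Also $F\leq\frac43g(2)$.
\item For $2\leq x\leq x_{0}\leq4$, we use the middle form with $g(x)\leq g(x_{0})$ and $x^{2}e^{-x}\geq x_{0}^{2}e^{-x_{0}}$. On each interval of $y$, we replace $g(y)$ by its minimum and $y^{2}e^{-y}$ by its maximum. The function $y^{2}e^{-y}$ increases up to $y=2$ and decreases afterwards.
\end{itemize}
The results are listed in Table~\ref{tabK}. In the opposite direction, $3F\geq4g(x)-1$ and $p\leq4x^{2}e^{-x}/[4g(x)-1]$ give
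\begin{equation}
K>0.99\qquad\text{for }x\geq11\text{ and all }y.\label{Klow}
\end{equation}

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|}\hline
Range of $x$ & Range of $y$ & $F\leq$ & $p\geq$ & $K\leq$\\\hline
$(0,2]$ & all & $0.792$ & $0.548$ & $0.478$\\
$[2,2.4]$ & all & $0.9221$ & $0.5598$ & $0.522$\\
$[2,3.3]$ & all & $1.122$ & $0.316$ & $0.775$\\
$[2,4]$ & $[0,0.8]$ & $1.212$ & $0.243$ & $0.888$\\
$[2,4]$ & $[0.8,1.2]$ & $1.148$ & $0.214$ & $0.886$\\
$[2,4]$ & $[1.2,\infty]$ & $1.099$ & $0.191$ & $0.884$\\\hline
\end{tabular}
\caption{Upper bounds on the factor $K$ of Eq.~(\ref{chirp}), with $x=m_{\Psi}R$ and $y=m_{\Phi}R$.}\label{tabK}
\end{table}

\subsection{Observational constraints}

The neutron star event GW170817 is described by GR waveforms with a chirp mass of $1.188M_{\odot}$ and a total mass below $3.3M_{\odot}$ \cite{GW170817}. The chirp measures only the product $KM_{c}^{5/3}$, so we leave the true $M_{c}$ free. We label the GW frequencies $30$ Hz and $300$ Hz by the subscripts $1$ and $2$, and adopt the following inputs:
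\begin{itemize}
\item The total mass satisfies $M\leq3.5M_{\odot}$.
\item The early chirp gives $K_{1}M_{c}^{5/3}=(1.188M_{\odot})^{5/3}$.
\item The quantity $\dot\omega_{s}/\omega_{s}^{11/3}$ falls by at most $10\%$ between the two frequencies, so that $K_{2}\geq0.9K_{1}$.
\end{itemize}
The mass limit and the tolerance are assumptions motivated by the published analysis. We have not derived them from the strain data.

Since $M_{c}\leq2^{-6/5}M$, we have $K_{1}\geq0.66$ and $K_{2}>0.522$. Table~\ref{tabK} then gives $x_{1}>x_{2}>2.4$.

Next, Eq.~(\ref{eom}) implies $x_{1}^{3}=100F_{1}x_{2}^{3}/F_{2}$. The function $x^{3}/g(x)$ is increasing, so $x_{2}^{3}/F_{2}\geq3x_{2}^{3}/4g(x_{2})>14.9$. Also $F_{1}\geq[4g(2.4)-1]/3>0.58$, which gives $x_{1}>9.5$. This in turn gives $F_{1}>0.99$, and hence $x_{1}>11$.

Equation (\ref{Klow}) now yields $K_{2}\geq0.9K_{1}>0.891$, and Table~\ref{tabK} requires $x_{2}>4$. Therefore
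\[
m_{\Psi}\left(\frac{GM}{\omega_{s,2}^{2}}\right)^{1/3}=\frac{x_{2}}{F_{2}^{1/3}}>\frac{4}{[4g(4)/3]^{1/3}}>3.75.
\]
With $\omega_{s,2}=300\pi\,\mathrm{s}^{-1}$, the length $(GM/\omega_{s,2}^{2})^{1/3}$ is at most $80.6$ km. We conclude that
\begin{equation}
m_{\Psi}>4.65\times10^{-5}\,\mathrm{m}^{-1},\qquad\alpha<4.7\times10^{8}\,\mathrm{m}^{2}\qquad\text{for every }\gamma\geq0.\label{constraint}
\end{equation}
This corresponds to a ghost mass above $9\times10^{-12}$ eV. If the tolerance is doubled to $20\%$, the same steps give $x_{2}>3.3$ and $\alpha<6.5\times10^{8}\,\mathrm{m}^{2}$. Table~\ref{tabC} compares Eq.~(\ref{constraint}) with earlier values.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|}\hline
 & Lower limit on $m_{\Psi}$ ($\mathrm{m}^{-1}$) & Upper limit on $\alpha$ ($\mathrm{m}^{2}$) & Scalar mode\\\hline
Ref.~\cite{ARM} & $3\times10^{-7}$ & $1.1\times10^{13}$ & not emitted\\
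Ref.~\cite{AMR} & $6.6\times10^{-6}$ & $2.6\times10^{10}$ & not emitted\\
Ref.~\cite{LMPR} & $2.3\times10^{-5}$ & $1.8\times10^{9}$ & $m_{\Phi}=m_{\Psi}$\\
Eq.~(\ref{constraint}) & $4.65\times10^{-5}$ & $4.7\times10^{8}$ & arbitrary\\\hline
\end{tabular}
\caption{Inspiral constraints on the massive spin-$2$ mode. The rows use different events or criteria, and all rely on leading-order point-mass dynamics.}\label{tabC}
\end{table}

\section{Final comments}\label{sec:final}

We have shown that, in linearized quadratic gravity, a weak-field binary held together by its own gravity radiates positive net power. This extends the positivity found in Ref.~\cite{ARM} from two ghost polarizations to five, from circular to arbitrary bound orbits, and from the quadrupole to all multipoles. For these systems the projection of Refs.~\cite{ACMMP,AMR} is not needed to make the power positive. The ghost affects the circular inspiral through the force law, and its radiation is negligible.

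The result has definite limits. We have not evaluated the constants in Eqs.~(\ref{main1}) and (\ref{main2}), whereas the circular bound (\ref{harm}) is explicit. Beyond quadrupole order the statement refers to the source (\ref{source}), and nonlinear corrections are not included. Sources driven by nongravitational forces can still have $P<0$, so the Ostrogradsky problem is not removed from the theory.

Black holes need a separate comment. Any Ricci-flat metric solves the vacuum equations of the action (\ref{action}). A binary black hole solution of GR is therefore an exact solution, with no massive radiation at all \cite{HeldLim}. References \cite{ARM,AMR} reach the oscillatory regime by combining the Newtonian force between such black holes with the ghost emission of point masses. If the bodies source $\Psi_{\mu\nu}$ as point masses, Eq.~(\ref{circbound}) applies, and if they do not source it, nothing is emitted. Mixed binaries and non-Schwarzschild black holes are not covered by either case.

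Under the stated inputs, Eq.~(\ref{constraint}) improves the limit on $\alpha$ of Ref.~\cite{LMPR} by a factor of about four. It also dispenses with the equal-mass assumption and is unaffected by the degeneracy noted in Ref.~\cite{ZhuLi}. It is not a statistical limit, which would require a fit including post-Newtonian terms and the structure of the stars. Ghost masses of order $10^{-11}$ eV are also probed by black hole signals if the holes are assumed to carry Yukawa fields \cite{KKP}, and by the instability of small Schwarzschild black holes \cite{HeldZhang}. Torsion balances \cite{Kapner} remain far more restrictive than any of these astrophysical tests.

A natural next step is to give the two bodies different effective Yukawa charges. This would describe strongly self-gravitating stars and would introduce dipole emission.

\appendix
\section{Estimates along the orbit}

Here we prove Eqs.~(\ref{E1}) and (\ref{E2}), in the units $GM=m_{\Psi}=1$.

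\subsection{The force on a bound orbit}

The effective potential $V=L^{2}/2r^{2}-U$ has $V'=(rF-L^{2})/r^{3}$. By Eq.~(\ref{stable}), $rF-L^{2}$ is strictly increasing wherever it vanishes. Thus $V$ has a single critical point, a minimum at some $r_{c}\in[r_{p},r_{a}]$. As a function of $r$, the speed $|\dot r|$ increases on $[r_{p},r_{c}]$ and decreases on $[r_{c},r_{a}]$.

Since $V$ increases to $0$ beyond $r_{c}$, the energy is negative. On the orbit we therefore have $U>0$ and
\begin{equation}
v^{2}<2U\leq\tfrac83\min(1,1/r).\label{vU}
\end{equation}
Note also that $F\geq0$ for $r\geq r_{c}$, and that $F>0$ for $r\geq1$ because $4g(1)>1$.

We measure the size of the force by
\[
N(r)=\frac{a+r}{r(1+r)^{3}},\qquad a=\min(1,|4-b^{2}|).
\]
This function satisfies $N\leq1/r$, $r^{2}N\leq1/r$ and $|N'|\lesssim N/r$. We claim that, at every $r$ with $U(r)>0$,
\begin{align}
|A(z)|&\lesssim N(r)\quad\text{for complex }z\text{ with }|z-r|\leq r/2,\label{Aup}\\
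H(r)&\gtrsim N(r)\quad\text{if }F(r)\geq0.\label{Hlow}
\end{align}

First let $r\leq r_{0}$, where $r_{0}\leq1/8$ is a small absolute constant. The condition $U>0$ gives $1-e^{-br}<4r\leq1/2$, so $b<8$. Hence $N\asymp1+|4-b^{2}|/r$, and uniformly in $b$
\[
A(z)=\frac{4-b^{2}}{6z}+\frac{b^{3}-4}{9}+O(z),\qquad H=3A+\frac{b^{3}-4}{9}+O(r).
\]
This proves Eq.~(\ref{Aup}). If $b<1.8$ and $r_{0}$ is small enough, then $H\gtrsim1/r\geq N$. If $b\geq1.8$ and $A\geq0$, then $H\geq3A+0.1$ for small $r_{0}$, while $N\lesssim A+1$. This proves Eq.~(\ref{Hlow}).

Now let $r\geq r_{0}$, so that $N\asymp r^{-3}$. Equation (\ref{Aup}) holds because $g$ is bounded in the sector $|\arg z|\leq\pi/6$. By Eq.~(\ref{stable}), $r^{3}H=F+rF'$ is a positive continuous function on the compact set $\{(x,y)\in[r_{0},\infty]\times[0,\infty]:F\geq0\}$. It has a positive minimum there, which gives Eq.~(\ref{Hlow}).

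By Cauchy's estimate, Eq.~(\ref{Aup}) also implies $|A'|,|H'|\lesssim N/r$ for $|z-r|\leq r/4$.

\subsection{Time averages}

We define
\begin{equation}
\nu^{2}=\frac{v^{2}}{r^{2}}+N,\qquad\sigma=|\dot r|+\frac{|\ddot r|}{\nu},\qquad B=rN\sigma+|A|L,\label{defs}
\end{equation}
and set $W=(rN)^{2}$ and $\rho=\min(1,r_{a})$.

At apocenter $v^{2}\leq r_{a}^{2}A(r_{a})\lesssim r_{a}$, and along the orbit $|dv^{2}/dr|=2r|A|\lesssim1$. Together with Eq.~(\ref{vU}), this gives $v^{2}\lesssim\rho$. Consequently,
\begin{equation}
\nu^{2}\lesssim\frac{\rho}{r^{2}}+\frac{1}{r_{p}}\lesssim\frac{r_{a}}{r_{p}^{2}},\qquad r\nu\lesssim r_{p}^{-1/2}=c\sqrt\epsilon,\qquad\left|\frac{d\nu}{dr}\right|\lesssim\frac{\nu}{r}.\label{nu}
\end{equation}
The radial motion obeys
\begin{equation}
\ddot r=r(\dot\varphi^{2}-A),\qquad\dddot r=-(3\dot\varphi^{2}+A+rA')\,\dot r,\label{radial}
\end{equation}
so $|\ddot r|\lesssim r\nu^{2}$ and $|\dddot r|\lesssim\nu^{2}|\dot r|$.

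For a circular orbit $B=AL$ and $\nu^{2}\lesssim1/r_{p}$, and Eq.~(\ref{E1}) is immediate. Otherwise, $\langle w\dot r^{2}\rangle$ is proportional to $\int_{r_{p}}^{r_{a}}w|\dot r|\,dr$ for any weight $w(r)$, and we proceed in four steps.

\textbf{First step.} We show that
\begin{equation}
\langle W\dot r^{2}\rangle\lesssim\langle H^{2}r^{2}\dot r^{2}\rangle\leq D.\label{s1}
\end{equation}
If $r_{p}\geq1$, this follows directly from Eq.~(\ref{Hlow}). Otherwise put $r_{1}=\min(r_{c},1)$. Then $H\gtrsim N$ for $r\geq r_{1}$. Since $|H'|\lesssim N/r$, the same holds on the part of the orbit with $r\geq(1-\delta)r_{1}$, for some absolute $\delta>0$.

Suppose that the orbit extends below $(1-\delta)r_{1}$. On $[r_{p},r_{1}]$ the speed $|\dot r|$ is increasing, and $W(r)\leq64W(r')$ whenever $r\leq r'\leq1$. Therefore
\[
\int_{r_{p}}^{(1-\delta)r_{1}}W|\dot r|\,dr\leq\frac{64}{\delta}\int_{(1-\delta)r_{1}}^{r_{1}}W|\dot r|\,dr,
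\]
and Eq.~(\ref{s1}) follows.

\textbf{Second step.} We show that
\begin{equation}
\langle W\nu^{2}\dot r^{2}\rangle\lesssim D/r_{p}.\label{s2}
\end{equation}
For $r\geq\rho/4$, Eq.~(\ref{nu}) gives $\nu^{2}\lesssim1/r_{p}$, and Eq.~(\ref{s1}) applies. It remains to bound $\int_{r_{p}}^{\rho/4}(\rho/r^{2})W|\dot r|\,dr$ when $r_{p}<\rho/4$.

We claim that $|\dot r(r)|\lesssim|\dot r(r')|$ for $r\leq\rho/4\leq r'\leq\rho/2$. If $r'\leq r_{c}$, this is monotonicity. If $r'>r_{c}$, we use
\[
V'(s)=s^{-3}\int_{r_{c}}^{s}H(\xi)\,\xi^{3}d\xi .
\]
By Eqs.~(\ref{Aup}) and (\ref{Hlow}), $V'\lesssim a+\rho$ on $[r_{c},\rho]$ and $V'\gtrsim a+\rho$ on $[3\rho/4,\rho]$. Hence
\[
\dot r^{2}(r')=2\int_{r'}^{r_{a}}V'ds\gtrsim(a+\rho)\rho\gtrsim2\int_{r_{c}}^{r'}V'ds=\dot r^{2}(r_{c})-\dot r^{2}(r').
\]
Since $|\dot r|$ is largest at $r_{c}$, the claim follows.

Averaging over $r'$, we get $W|\dot r|\lesssim\rho^{-1}\int_{\rho/4}^{\rho/2}W|\dot r|\,dr'$ for $r\leq\rho/4$. We multiply by $\rho/r^{2}$, integrate from $r_{p}$ and use Eq.~(\ref{s1}). This gives Eq.~(\ref{s2}).

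\textbf{Third step.} For $j=0,1$, the weight $w=W\nu^{2j-2}$ satisfies $|w'|\lesssim w/r$. Integrating by parts over one radial period,
\begin{equation}
\langle W\nu^{2j-2}\ddot r^{2}\rangle=-\langle w\,\dot r\,\dddot r+w'\dot r^{2}\ddot r\rangle\lesssim\langle W\nu^{2j}\dot r^{2}\rangle\lesssim D/r_{p}^{\,j}.\label{s3}
\end{equation}

\textbf{Fourth step.} We have $\langle A^{2}L^{2}\rangle\leq D$. To bound $\langle\nu^{2}A^{2}L^{2}\rangle$, write $\nu^{2}=N+\dot r^{2}/r^{2}+\dot\varphi^{2}$. The first term contributes at most $A^{2}L^{2}/r_{p}$. The second contributes $A^{2}r^{2}\dot\varphi^{2}\dot r^{2}\lesssim W\nu^{2}\dot r^{2}$.

For the third term, Eq.~(\ref{radial}) shows that either $\dot\varphi^{2}\leq2|A|$ or $\dot\varphi^{2}\leq2|\ddot r|/r$. In the first case $A^{2}L^{2}\dot\varphi^{2}\lesssim A^{2}L^{2}/r_{p}$. In the second, $A^{2}L^{2}\dot\varphi^{2}=A^{2}r^{4}\dot\varphi^{4}\lesssim W\ddot r^{2}$. By Eqs.~(\ref{s2}) and (\ref{s3}), we conclude that $\langle\nu^{2}A^{2}L^{2}\rangle\lesssim D/r_{p}$.

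Since $B^{2}\lesssim W\dot r^{2}+W\nu^{-2}\ddot r^{2}+A^{2}L^{2}$, the four steps and Eq.~(\ref{nu}) prove Eq.~(\ref{E1}).

\subsection{Continuation to complex time}

Fix a real time $t_{0}$. Quantities without an argument are evaluated at $t_{0}$.

The radial acceleration $L^{2}/z^{3}-zA(z)$ is holomorphic and $O(r\nu^{2})$ for $|z-r|\leq r/2$, and $|\dot r|\leq r\nu$. By Cauchy's existence theorem, there is an absolute $\eta>0$ such that $r(t)$ is holomorphic on the disk $|t-t_{0}|\leq\eta/\nu$, with $|r(t)-r|\leq r/4$. The angle $\varphi(t)$ is also holomorphic there and changes by $O(\eta)$. We set $\tau=\eta/(2\max\nu)$.

The second of Eqs.~(\ref{radial}) is a linear equation for $\dot r(t)$ with a coefficient of size $O(\nu^{2})$. Gronwall's inequality then gives $|\dot r(t)|\lesssim\sigma$ on the disk. With
\[
\bar v=\sigma+\frac{L}{r},\qquad\bar A=|A|+\frac{N\sigma}{r\nu},
\]
it follows that on the disk
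\[
|\mathbf r(t)|\lesssim r,\qquad|\mathbf v(t)|\lesssim\bar v,\qquad|\dot A(t)|\lesssim\frac{N\sigma}{r},\qquad|A(t)|\lesssim\bar A.
\]
From $\sigma\lesssim r\nu$ and $L\leq r^{2}\nu$, we also get $\bar A\lesssim N$ and $\bar Ar\bar v\lesssim B$.

Let $Z(t)$ denote the square bracket in Eq.~(\ref{Sl}). These bounds give $|\dot Z(t)|\lesssim\bar Ar\bar v+N\sigma r\lesssim B$, so that
\[
|Z(t)-Z(t_{0})|\lesssim B/\nu .
\]
By Eq.~(\ref{radial}), $|A|r^{2}\leq r|\ddot r|+r^{2}\dot\varphi^{2}\leq r\nu\bar v$. Hence $|Z(t_{0})|\lesssim r\nu\bar v$.

We now compare the orbit with the free motion $\mathbf r_{f}(t)=\mathbf r+(t-t_{0})\mathbf v$. The difference obeys $|\mathbf r(t)-\mathbf r_{f}(t)|\lesssim\bar Ar/\nu^{2}$, and therefore
\[
|Z(t_{0})|\,|\mathbf r(t)-\mathbf r_{f}(t)|\lesssim rB/\nu .
\]
Combining the last two displayed estimates, we find, for an absolute constant $C_{1}$,
\[
\left|Z(t)\,[\mathbf n\cdot\mathbf r(t)]^{l}-Z(t_{0})\,[\mathbf n\cdot\mathbf r_{f}(t)]^{l}\right|\lesssim(l+1)(C_{1}r)^{l}\,\frac{B}{\nu}.
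\]

The subtracted term is a polynomial of degree at most $l$ in $t$, so it is annihilated by $l+1$ derivatives. Also $|\lambda_{1}^{l+1}-\lambda_{2}^{l+1}|\leq1$. Cauchy's estimate on a disk of radius $\eta/2\nu$ centered at $t_{0}+is$, with $|s|\leq\tau$, gives
\[
\left|\partial_{t}^{\,l+1+j}S_{l}(t_{0}+is)\right|\lesssim\mu\,(l+1+j)!\,(l+1)\left(\frac{2C_{1}r\nu}{\eta}\right)^{l}\nu^{j}B.
\]
We divide by $l!\,c^{l}$ and use $r\nu\lesssim c\sqrt\epsilon$ from Eq.~(\ref{nu}). Absorbing the polynomial factor in $l$ into $C_{0}^{l}$, we obtain Eq.~(\ref{E2}).

\end{document}
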